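\documentclass[prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\F}{{\cal F}}
\newcommand{\G}{{\cal G}}
\newcommand{\N}{{\cal N}}
\newcommand{\avg}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Parallel and provably near-optimal parameter inference for compact binaries with costly waveforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Building on the RIFT algorithm of Lange, O'Shaughnessy, and Rizzo, we introduce a rule for placing likelihood evaluations in parallel batches and prove that it is close to optimal among all placement strategies. Errors are averaged over the Gaussian process model used to fit the log likelihood. Suppose some strategy, even a fully sequential one, reaches posterior error $\epsilon$ at cost $B$, with error measured by R\'enyi divergences of order two. Then $r$ iterations of our rule, each of cost at most $B$, give an expected symmetrized Kullback--Leibler divergence of at most $\frac32\epsilon+(\frac35)^rJ_0$, where $J_0$ is the initial error. The constants do not depend on the dimension, kernel, prior, signal amplitude, Monte Carlo noise, or available waveform models. We show that the logarithmic number of iterations cannot in general be reduced by more than a constant factor, and that the original placement rule has no such guarantee. A variant needs only random draws. For Mat\'ern kernels, its cost grows polylogarithmically with the dynamic range of the log likelihood. All results are analytic.
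\end{abstract}
\maketitle

\section{Introduction}

Gravitational wave detectors now observe compact binary mergers routinely, and the most faithful models of these signals can take an hour or more per waveform. The RIFT algorithm of Lange et al.~\cite{rift}, which extends work by Pankow et al.~\cite{pankow}, makes such models usable. It evaluates a marginalized likelihood on a batch of binaries in parallel, fits the results with a Gaussian process, and draws the next batch from the fitted posterior. Later versions have much better integrators, coordinates, and interpolants \cite{wofford,wagner,o4}, and a production analysis uses about $2\times10^4$ waveforms \cite{wagner}. Placement still rests mainly on posterior draws and dithering, supported by numerical tests. Those tests do not tell us how many waveforms a better rule could save, or how much is lost by working in batches.

Many other placement rules have been proposed for Gaussian process fits \cite{kandasamy,jarvenpaa,gpry,qing}. Error bounds are known for space-filling and randomly exploring designs \cite{stuart,kim}, and for the best iterate of an optimistic design \cite{oliveira}. Stepwise uncertainty reduction is known to converge \cite{bect,lartaud}. The closest result is due to Li \cite{li}, who also assumes the log likelihood is drawn from the Gaussian process used to fit it. Li places points one at a time, weighting by the posterior averaged over that process, and bounds the expected total variation error in terms of the budget. To our knowledge, none of these rules has been proved competitive with the \emph{best possible} design. That design solves an intractable dynamic program, and Jiang et al.~\cite{jiang} raise its relation to batch designs as an open question. The approximation guarantees we know of rely on adaptive submodularity \cite{golovin,esfandiari}, or concern linear regression, where adaptivity gives no advantage \cite{mussmann}.

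In this work we make that comparison for posterior inference, with any Gaussian model. We change only the placement step of RIFT. The new rule draws a realization of the fit, draws \emph{two} binaries from the posterior of that realization, and chooses evaluations that determine the log likelihood difference between them. In logarithmically many parallel iterations, it matches the accuracy of the best sequential strategy to within a universal constant, at a logarithmic overhead in total cost. The comparison covers every rule that uses the same evaluations, including those of Refs.~\cite{rift,kandasamy,jarvenpaa,gpry,li}.

Section~\ref{sec:method} presents the model, an exact expression for the posterior error, and two placement rules. Section~\ref{sec:strategies} defines the competing strategies. Section~\ref{sec:guarantees} gives the upper and lower bounds. Section~\ref{sec:applications} applies them to mixed waveform models, the nuclear equation of state, and loud signals. Section~\ref{sec:discussion} discusses limitations, and the appendices contain the longer proofs.

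\section{Parameter inference via replicas of a Gaussian process fit}
\label{sec:method}

\subsection{Notation}

The detector data are fixed throughout. The intrinsic parameters $\lambda$ range over a finite set $\Lambda$ with prior $p(\lambda)>0$. This set can be arbitrarily fine, for example all floating-point vectors in the prior range. Among our upper bounds, only Theorem~\ref{thm:same} depends on its size.

Let $f(\lambda)=\ln{\cal L}_{\rm marg}(\lambda)$ be the log likelihood, marginalized over extrinsic parameters. For any function $g$ and distribution $\pi$ on $\Lambda$, define
\begin{equation}
\Phi(g)=\ln\sum_\lambda p(\lambda)e^{g(\lambda)},\qquad
\pi_g=p\,e^{g-\Phi(g)},\qquad
\avg{\pi}{g}=\sum_\lambda\pi(\lambda)g(\lambda).
\end{equation}
The true posterior is $\pi_f$. The log evidence $\Phi$ is convex with gradient $\pi_g$, so
\begin{equation}
\label{eq:tangent}
\Phi(g')\ge\Phi(g)+\avg{\pi_g}{g'-g}.
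\end{equation}
We write $\KL(P\|Q)=\sum P\ln(P/Q)$ for the Kullback--Leibler divergence.

\subsection{Gaussian model for marginalized likelihoods}

The analyst has a finite list of possible evaluations. Evaluation $\alpha$ has a known positive cost and returns a number or vector $Y_\alpha$. Repeated Monte Carlo integrations at one point count as separate entries. Our standing assumption is the following.
\begin{quote}
\emph{The function $f$ and the outputs $Y_\alpha$ are jointly Gaussian, with known mean and covariance.}
\end{quote}
The model of Ref.~\cite{rift}, at fixed hyperparameters, is a special case. There $f$ has a squared exponential kernel of variance $\sigma_o^2$, and $Y_\alpha$ is $f(\lambda_\alpha)$ plus independent noise. All expectations below are over the Gaussian model and any random numbers used in placement. An initial grid is included by conditioning the model on its outputs.

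Let $\F_r$ be the record of everything observed in the first $r$ iterations. Each placement depends only on earlier outputs and independent random numbers, so it carries no further information about $f$. Given $\F_r$, the function $f$ is therefore Gaussian, with the usual regression mean $\mu_r$ and covariance $K_r$ \cite{rw}. The covariance $K_{r,D}$ that would remain after a further batch $D$ does not depend on the outputs of $D$. We write $s_r^2(\lambda,\lambda')$ and $s_{r,D}^2(\lambda,\lambda')$ for the variance of $f(\lambda)-f(\lambda')$ under these two covariances, and $\E_r$ for expectation given $\F_r$.

\subsection{Posterior error from replica pairs}

A \emph{replica} is a random function $g$ drawn with mean $\mu_r$ and covariance $K_r$. One draw from $\pi_g$, and two independent draws from the same $\pi_g$, have the distributions
\begin{equation}
\bar\pi_r(\lambda)=\E_r\,\pi_f(\lambda),\qquad
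\Pi_r(\lambda,\lambda')=\E_r[\pi_f(\lambda)\pi_f(\lambda')].
\end{equation}
The first is the expected posterior of Refs.~\cite{roberts,li}, which we report as our estimate. With the second we define
\begin{equation}
\label{eq:J}
J_r=\frac12\sum_{\lambda,\lambda'}\Pi_r\,s_r^2,\qquad
J_r(D)=\frac12\sum_{\lambda,\lambda'}\Pi_r\,s_{r,D}^2 .
\end{equation}

\begin{lemma}
\label{lem:identity}
The expected errors of $\bar\pi_r$, and of the posterior $\pi_{\mu_r}$ built from the mean fit, satisfy
\begin{equation}
\E_r[\KL(\pi_f\|\bar\pi_r)+\KL(\bar\pi_r\|\pi_f)]=J_r,\qquad
\E_r\,\KL(\pi_{\mu_r}\|\pi_f)\le J_r .
\end{equation}
If the next batch is $D$, the expected value of $J_{r+1}$ is $J_r(D)$.
\end{lemma}

\begin{proof}
We use Gaussian integration by parts, in the form familiar from spin glasses \cite{panchenko}. Write a replica as $g=\mu_r+\Delta+\eta$, where $\Delta$ and $\eta$ are independent centered Gaussians with covariances $K_r-K_{r,D}$ and $K_{r,D}$. Because $\partial\pi_g(\lambda)/\partial g(\lambda')=\pi_g(\lambda)[\delta_{\lambda\lambda'}-\pi_g(\lambda')]$ and $\Pi_r$ is symmetric,
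\begin{equation}
\label{eq:parts}
\E_r\avg{\pi_g}{\eta}=\sum_{\lambda,\lambda'}\Pi_r(\lambda,\lambda')\,[K_{r,D}(\lambda,\lambda)-K_{r,D}(\lambda,\lambda')]=J_r(D).
\end{equation}
For empty $D$, this says $\E_r\avg{\pi_f}{f-\mu_r}=J_r$.

The symmetrized divergence equals $\avg{\pi_f-\bar\pi_r}{\ln\pi_f-\ln\bar\pi_r}$. Its second argument is $f-\mu_r$, plus a constant, plus a function known from $\F_r$. The constant contributes nothing, and the known function contributes zero on average. Since $\E_r\avg{\bar\pi_r}{f-\mu_r}=0$, the expectation is $J_r$.

Next, $\E_r\KL(\pi_{\mu_r}\|\pi_f)=\E_r\Phi(f)-\Phi(\mu_r)$, which is at most $J_r$ by Eq.~(\ref{eq:tangent}). Finally, $s^2_{r+1}=s^2_{r,D}$ is known before the batch is run, and $\Pi_{r+1}$ averages to $\Pi_r$.
\end{proof}

Thus $J_r$ is an error estimate for the full joint posterior, and hence a bound for every marginal. It can be estimated without bias from replica pairs, with no further waveforms.

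\subsection{Iterative procedure}

Each iteration selects a batch, evaluates it in parallel, and updates the fit. We study two selection rules.

\emph{Optimized batches}: Among batches of cost at most $B$, choose the one that minimizes $J_r(D)$. This is a stepwise uncertainty reduction rule \cite{bect} for the normalized posterior. By Eq.~(\ref{eq:J}) it is a weighted variance minimization, which requires no average over future outputs.

\emph{Sampled batches}: Suppose $f$ can be evaluated repeatedly at any point, with independent errors of variance at most $\sigma^2$. Draw $n$ independent pairs from the distribution
\begin{equation}
\label{eq:sample}
\Pi_r(\lambda,\lambda')\,w(\lambda,\lambda'),\qquad
w=\frac{s_r^2+2\sigma^2}{2J_r+2\sigma^2},
\end{equation}
and evaluate both members of each pair. To do so, generate replica pairs and accept each with probability proportional to $s_r^2+2\sigma^2$. (If $J_r=\sigma=0$, the posterior is already exact and we stop.) The batch size is the only setting.

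\section{Strategies used for comparison}
\label{sec:strategies}

A \emph{strategy of cost $B$} chooses evaluations one at a time, with total cost at most $B$. It may use all its earlier outputs, independent random numbers, and unlimited computation. It then reports a distribution $q$, which need not come from a Gaussian process fit. We define its error as
\begin{equation}
\label{eq:error}
\epsilon=\E\,{\cal E},\qquad
{\cal E}=\tfrac23R(\pi_f\|q)+\tfrac13R(q\|\pi_f),\qquad
R(P\|Q)=\ln\sum_\lambda\frac{P(\lambda)^2}{Q(\lambda)} .
\end{equation}
Let $\epsilon(B)$ be the infimum of $\epsilon$ over all strategies of cost $B$.

Here $R$ is the R\'enyi divergence of order two, and $e^{-R(P\|Q)}$ is the efficiency of reweighting samples from $Q$ to $P$. When $\ln(q/\pi_f)$ is uniformly small, both ${\cal E}$ and the symmetrized KL divergence reduce to its posterior variance at leading order. In general ${\cal E}$ can be much larger. We therefore also define $J^*(B)$, the infimum of the expected symmetrized KL divergence over strategies of cost $B$ that report their own expected posterior. This second benchmark scores the competitor exactly as we score our own rule.

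\section{Convergence guarantees}
\label{sec:guarantees}

\subsection{Comparing one batch with a sequential strategy}

Fix a strategy with finite error. In a thought experiment, run it on the same $f$ and $Y_\alpha$, without showing it our record. Let $D^*$ be the random set it evaluates, let $\G$ be its record pooled with $\F_r$, and let $\tilde\mu=\E[f|\G]$. For $\tau\ge1$ define
\begin{equation}
\Gamma_r(\tau)=\E_r\big[\Phi\big(\tilde\mu+\tau(f-\tilde\mu)\big)-\Phi(f)\big].
\end{equation}
This is the expected rise in log evidence when the residual left by the pooled data is multiplied by $\tau$.

We now treat an independent realization of $D^*$ as a fixed batch. This device is standard in the study of adaptivity gaps \cite{gupta}, where it is combined with submodularity. Here convexity of $\Phi$ takes the place of submodularity.

\begin{lemma}
\label{lem:main}
For every $\tau\ge1$,
\begin{equation}
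\label{eq:main}
\tau\,\E_rJ_r(D^*)\le J_r+\Gamma_r(\tau).
\end{equation}
Moreover, $\Gamma_r(5/3)\le\E_r{\cal E}$.
\end{lemma}

\begin{proof}
Fix a batch $D$ and a function $u$, and decompose a replica as $g=\mu_r+\Delta+\eta$ as before. Apply Eq.~(\ref{eq:tangent}) with $g'=u+\tau\eta$ and average over $\Delta$ and $\eta$. By Eq.~(\ref{eq:parts}),
\begin{equation}
\label{eq:fixed}
\E_\eta\,\Phi(u+\tau\eta)\ge\E_r\Phi(f)+\avg{\bar\pi_r}{u-\mu_r}+\tau J_r(D)-J_r .
\end{equation}
This holds for all $u$ and $D$, so we may insert $u=\tilde\mu$ and $D=D^*$. Given $\G$, the residual $f-\tilde\mu$ is a centered Gaussian with covariance $K_{r,D^*}$. The left side is then $\E[\Phi(\tilde\mu+\tau(f-\tilde\mu))|\G]$. Now average over $\G$ at fixed $\F_r$. The term linear in $u$ vanishes because $\E_r\tilde\mu=\mu_r$, which leaves Eq.~(\ref{eq:main}).

For the second claim, let $\ell=\ln(q/p)$. This function is determined by $\G$, and it is finite because $\epsilon$ is finite. By definition,
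\begin{equation}
R(\pi_f\|q)=\Phi(2f-\ell)-2\Phi(f),\qquad R(q\|\pi_f)=\Phi(2\ell-f)+\Phi(f).
\end{equation}
Write $f=\tilde\mu+\eta$. Given $\G$, the residuals $\eta$ and $-\eta$ have the same distribution, so
\begin{align}
\E[{\cal E}+\Phi(f)\,|\,\G]
&=\E\big[\tfrac23\Phi(2\tilde\mu-\ell+2\eta)+\tfrac13\Phi(2\ell-\tilde\mu+\eta)\,\big|\,\G\big]\nonumber\\
&\ge\E\big[\Phi(\tilde\mu+\tfrac53\eta)\,\big|\,\G\big].
\end{align}
The last step uses convexity. Averaging over $\G$ completes the proof.
\end{proof}

The distribution $\Pi_r$ in $J_r(D^*)$ is our current one. Equation~(\ref{eq:main}) therefore describes batches that can be selected before any of their outputs are known.

\subsection{Optimized batches}

\begin{theorem}
\label{thm:main}
For every jointly Gaussian model, every prior, and every assignment of costs, $r$ optimized batches of cost at most $B$ give
\begin{equation}
\label{eq:result}
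\E J_r\le\frac32\,\epsilon(B)+\Big(\frac35\Big)^rJ_0 .
\end{equation}
\end{theorem}

\begin{proof}
Every realization of $D^*$ costs at most $B$, so the optimized batch has $J_r(D)\le\E_rJ_r(D^*)$. Combining the two lemmas and taking the infimum over strategies gives
\begin{equation}
\label{eq:recursion}
\E J_{r+1}\le\tfrac35\,[\E J_r+\epsilon(B)].
\end{equation}
Summing the geometric series gives Eq.~(\ref{eq:result}).
\end{proof}

Hence, if any strategy of cost $B$ reaches an error $\epsilon<J_0$, then $\lceil2\ln(2J_0/\epsilon)\rceil$ iterations reach $2\epsilon$. For the kernel of Ref.~\cite{rift}, Eq.~(\ref{eq:J}) gives $J_0\le\sigma_o^2$. As an example, take $\sigma_o=200$, roughly the peak log likelihood at signal-to-noise ratio 20, and $\epsilon=0.01$. Then 32 iterations give $\E J_r<0.02$ in any dimension. Lange et al.\ regard that level as fairly accurate for one-dimensional marginals, and here it holds for the joint posterior.

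The same argument has two useful extensions. First, the optimization can be approximate. If each batch attains a fraction $\beta$ of the largest possible reduction $J_r-J_r(D)$, then $\E J_{r+1}\le(1-\frac25\beta)\E J_r+\frac35\beta\epsilon(B)$. Only the rate changes, and the limit is still $\frac32\epsilon(B)$.

Second, Eq.~(\ref{eq:recursion}) allows a different budget $B_r$ in each iteration. Suppose $\epsilon(B)\le CB^{-\gamma}$ for all $B>0$, and let the budgets grow by a factor $(5/4)^{1/\gamma}$ per iteration. Then $\E J_r\le\frac{12}5CB_r^{-\gamma}+(\frac35)^rJ_0$, while the total cost is at most $B_r/[1-(4/5)^{1/\gamma}]$. Such a power law is thus matched with a constant overhead in cost.

With more iterations, the same rule approaches the optimum in its own error measure. Appendix~\ref{ap:same} proves the following.

\begin{theorem}
\label{thm:same}
Let $\delta>0$ and $0<\zeta\le1$, and set $L=2\ln(2+|\Lambda|^2\max s_0^2/\delta)$. Optimized batches of cost at most $B$ give
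\begin{equation}
\E J_r\le e^{\zeta}\,[J^*(B)+\delta]+(1+\zeta/L)^{-r}J_0 .
\end{equation}
In addition, every strategy of cost $B$ satisfies $J^*(B)\le(L+1)[\E\,\KL(q\|\pi_f)+\delta]$.
\end{theorem}

On a lattice of fixed resolution, $L$ grows only linearly with the dimension.

\subsection{Sampled batches}

Finding the best batch is a combinatorial problem, which sampled batches avoid. For this rule we give the competitor more power. It may observe scalars from any finite list that is jointly Gaussian with the model, such as noise-free values, derivatives, or expansion coefficients of $f$.

\begin{theorem}
\label{thm:sampled}
Suppose a strategy reaches error $\epsilon$ after observing at most $k$ adaptively chosen scalars. Sampled batches of $n\ge5k$ pairs give
\begin{equation}
\label{eq:sampled}
\E J_r\le3\epsilon+\frac{5\sigma^2k}{n}+\Big(\frac45\Big)^rJ_0 .
\end{equation}
If $k$ bounds only the expected number of scalars observed, then for every $n$,
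\begin{equation}
\label{eq:sampled2}
\E\min(1,J_r)\le3\epsilon+\frac{5(1+\sigma^2)k}{n}+\Big(\frac45\Big)^rJ_0 .
\end{equation}
\end{theorem}

Appendix~\ref{ap:sampled} gives the proof. The rule does not use $k$, so these bounds hold for the most favorable choice of $k$. The term $\sigma^2k/n$ has the size of the noise penalty for fitting $k$ coefficients to $n$ points. The left side of Eq.~(\ref{eq:sampled2}) bounds the expected squared Hellinger distance $1-\sum\sqrt{\pi_f\bar\pi_r}$, since that distance is at most 1 and at most the KL divergence.

\subsection{Necessary number of iterations}

No algorithm can remove the logarithm from the iteration count. Appendix~\ref{ap:lower} proves the following.

\begin{theorem}
\label{thm:lower}
For every sufficiently large integer $h$, there is a jointly Gaussian model and a budget $B$ with $\ln J_0\le19h$ and $\epsilon(B)\le e^{-h}$, for which the following holds. Any algorithm that uses fewer than $h$ batches, with total cost at most $B^2$, has expected total variation error at least $0.9$.
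\end{theorem}

On this model, Theorem~\ref{thm:main} reaches error $2e^{-h}$ in $40h$ iterations. Its iteration count is therefore optimal up to a universal factor, in the worst case over models.

\subsection{Comparison with draws from the fitted posterior}

The original rule draws new points from $\pi_{\mu_r}$ and dithers them using their sample covariance. It satisfies no analog of Theorem~\ref{thm:main}. Consider two modes $\lambda_1,\lambda_2$ of equal prior weight and noise-free evaluations. Suppose the initial grid has fixed $f(\lambda_1)=0$ and left $f(\lambda_2)=A(z-1)$, with $z$ standard normal and $A\ge3$.

Each draw selects $\lambda_2$ with probability less than $e^{-A}$. With probability at least $1/2$, the first $\lfloor e^A/2\rfloor$ draws therefore all equal $\lambda_1$, and their sample covariance vanishes. Independently, $z>1$ with probability above $0.15$, in which case $\lambda_2$ holds at least half of the true posterior. The expected total variation error after these draws thus exceeds $\frac12(0.15)(\frac12-e^{-3})>0.03$. Both of our rules evaluate $\lambda_2$ in their first iteration and return the exact posterior.

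\section{Applications}
\label{sec:applications}

\subsection{Inference with mixed waveform models}

Lange et al.\ combine waveform models by assigning each to a region chosen by hand. Suppose instead that the difference between $f$ and the log likelihood of each cheaper model is itself a Gaussian process, as in multifidelity emulation \cite{kennedy}. The list of evaluations can then contain every model, at every point where it is valid, at several levels of Monte Carlo accuracy. Each entry carries its own cost. Optimized batches choose the model, the binary, and the accuracy together. Theorem~\ref{thm:main} compares the outcome with the best adaptive way to make all three choices, with unchanged constants.

\subsection{Alternative priors and the nuclear equation of state}

One likelihood fit is often reused with many priors. For example, each candidate equation of state defines a prior $p_i$ concentrated on a surface in the space of masses and tidal deformabilities. Assign weights $\omega_i$ to a finite family of priors, and replace $\Pi_r$ by $\sum_i\omega_i\Pi_{r,i}$ in either rule.

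Lemmas~\ref{lem:identity} and \ref{lem:main} hold for each prior on its own support, with the same $D^*$, so we can take their weighted average. Theorems~\ref{thm:main} and \ref{thm:sampled} then hold for the weighted average error. The competitor is now any strategy that reports a posterior for each prior from one shared set of evaluations. The constants do not depend on the number of priors.

\subsection{Loud signals}

The dynamic range of $f$ grows as the square of the signal-to-noise ratio. We model this by $f=m+A\phi$ on $\Lambda\subset[0,1)^d$. Here $m$ is any known function, $A\ge1$, and $\phi$ is a unit-variance Mat\'ern field of smoothness $\nu>0$. On a uniform grid of spacing $u$, the interpolation error scales as $Au^\nu$, so making it of order unity takes of order $A^{d/\nu}$ points. Sampled batches replace this power of $A$ by a power of $\ln A$.

\begin{corollary}
\label{cor:matern}
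Let $\sigma\le1$. For every $m$ and every prior, $r\ge C\ln(2An)$ sampled batches of $n$ pairs give
\begin{equation}
\E\min(1,J_r)\le C\,[\ln(2An)]^{1+2d/\nu}\;n^{-2\nu/(2\nu+d)},
\end{equation}
where $C$ depends only on $d$, $\nu$, and the correlation length.
\end{corollary}

Appendix~\ref{ap:matern} gives the proof. It needs no assumption about the number or shape of the posterior modes.

\section{Discussion}
\label{sec:discussion}

We have shown that the parallel architecture of RIFT loses little to any sequential scheme, provided its batches are chosen from replica pairs. The error is within a universal constant of the sequential benchmark after logarithmically many iterations, and that many iterations are sometimes necessary. The quantity that guides placement is also the exact expected error of the reported posterior.

These results have three limits. First, they are averages over a Gaussian model with known hyperparameters, as in Ref.~\cite{li}. They are not guarantees for each individual likelihood. They do not cover refitted kernels, non-Gaussian integration failures, or the random forest fits now preferred in production \cite{o4}.

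Second, we count only likelihood evaluations. Drawing replicas and optimizing batches require no waveforms, but they can be expensive. For instance, simple rejection sampling of Eq.~(\ref{eq:sample}) uses on average $(\max s_r^2+2\sigma^2)/(2J_r+2\sigma^2)$ replica pairs per accepted pair. The method is suited to cases where waveforms dominate the cost.

Third, the competitors learn about $f$ only through the listed evaluations. Methods that interpolate the waveforms themselves, or use pretrained networks, have other information and lie outside the comparison. We have performed no numerical experiments, and the savings on real events remain to be measured.

\appendix

\section{Comparison in a common error measure}
\label{ap:same}

Fix any strategy of cost $B$; Eq.~(\ref{eq:main}) does not require its R\'enyi error to be finite. Condition on the pooled record $\G$, write $f=\tilde\mu+\eta$, and let $\tilde s^2\le s_0^2$ be the variance of $\eta(\lambda)-\eta(\lambda')$. Set $W(u)=\E_\eta\Phi(\tilde\mu+u\eta)$ and $\pi^u=\pi_{\tilde\mu+u\eta}$. Integration by parts gives the first derivative, and the Hessian of $\Phi$ gives the second:
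\begin{align}
W'(u)&=\frac u2\,\E_\eta\sum_{\lambda,\lambda'}\pi^u(\lambda)\pi^u(\lambda')\,\tilde s^2(\lambda,\lambda'),\\
W''(u)&=\frac12\,\E_\eta\sum_{\lambda,\lambda'}\pi^u(\lambda)\pi^u(\lambda')\,[\eta(\lambda)-\eta(\lambda')]^2 .
\end{align}
Bound each squared difference by $L\tilde s^2$ plus its excess over that value. For standard normal $z$ we have $\Pr(|z|>x)\le e^{-x^2/2}$, and hence $\E(z^2-L)_+\le2e^{-L/2}$. The excesses contribute at most $|\Lambda|^2\max s_0^2\,e^{-L/2}\le\delta$. Therefore
\begin{equation}
\label{eq:ode}
W''(u)\le\frac LuW'(u)+\delta,\qquad\text{that is,}\qquad (u^{-L}W')'\le\delta u^{-L}.
\end{equation}

Take $\tau=1+\zeta/L\le2$. Integrating upward from $u=1$ gives $W'(u)\le e^\zeta[W'(1)+\delta]$ on $[1,\tau]$. Now $\E W'(1)=\frac12\E\sum\pi_f(\lambda)\pi_f(\lambda')\tilde s^2$. Dropping our record from $\G$ can only increase $\tilde s^2$. By Lemma~\ref{lem:identity}, $\E W'(1)$ is thus at most the competitor's own expected symmetrized divergence, which we call $J^*$. It follows that $\E\Gamma_r(\tau)\le(\tau-1)e^\zeta(J^*+\delta)$, and Eq.~(\ref{eq:main}) gives
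\begin{equation}
\E J_{r+1}\le\tau^{-1}\E J_r+(1-\tau^{-1})\,e^\zeta(J^*+\delta).
\end{equation}
Iterating and taking the infimum over strategies proves the first claim of Theorem~\ref{thm:same}.

For the second claim, define $W$ from the competitor's record alone, with regression mean $\mu^*$. Integrating Eq.~(\ref{eq:ode}) downward gives $W'(u)\ge u^LW'(1)-\delta$ for $0<u\le1$. The conditional expectation of $\KL(q\|\pi_f)$ is
\begin{equation}
\KL(q\|\pi_{\mu^*})+W(1)-W(0)\ge\frac{W'(1)}{L+1}-\delta .
\end{equation}
Averaging, and using $\E W'(1)\ge J^*(B)$, finishes the proof.

\section{Error of sampled batches}
\label{ap:sampled}

The argument adapts length-squared sampling for low-rank approximation \cite{fkv,deshpande} to noisy observations. Condition on $\F_r$, and regard centered Gaussian variables as vectors whose inner product is their covariance. For a pair $z=(\lambda,\lambda')$, let $u_z$ be the centered part of $f(\lambda)-f(\lambda')$, so $|u_z|^2=s_r^2(z)$.

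The operator $\sum_z\Pi_r(z)\,u_z\otimes u_z$ has trace $2J_r$. Let $c_1\ge c_2\ge\dots$ be its eigenvalues and $v_j$ its orthonormal eigenvectors. Observing a set $D$ of $k$ scalars removes from each $u_z$ its projection onto a subspace of dimension at most $k$. The variational principle for eigenvalues then gives
\begin{equation}
\label{eq:eig}
2J_r(D)\ge\sum_{j>k}c_j .
\end{equation}

For each sampled pair $z_i$, the centered difference of the two outputs is $y_i=u_{z_i}+e_i$. The errors $e_i$ are orthogonal to each other and to every $u_z$, and $|e_i|^2\le2\sigma^2$. For $j\le k$ with $c_j>0$, define
\begin{equation}
\hat v_j=\frac1{nc_j}\sum_{i=1}^n\frac{u_{z_i}\cdot v_j}{w(z_i)}\,y_i .
\end{equation}
The noise-free part of $\hat v_j$ is an average of $n$ independent vectors with mean $v_j$. Averaging over the sampled pairs,
\begin{equation}
\label{eq:var}
\E|\hat v_j-v_j|^2\le\frac1{nc_j^2}\sum_{z:\,w(z)>0}\Pi_r(z)\,(u_z\cdot v_j)^2\,\frac{|u_z|^2+2\sigma^2}{w(z)}=\frac{2(J_r+\sigma^2)}{nc_j}.
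\end{equation}
Regression predicts $u_z$ at least as well as the linear estimate $\sum_{j\le k}(u_z\cdot v_j)\hat v_j$. Since $\sum_z\Pi_r(z)(u_z\cdot v_i)(u_z\cdot v_j)=c_j\delta_{ij}$, the sampled batch $D_s$ satisfies
\begin{equation}
2J_r(D_s)\le\sum_{j>k}c_j+\sum_{j\le k,\ c_j>0}c_j|\hat v_j-v_j|^2 .
\end{equation}
Together with Eqs.~(\ref{eq:eig}) and (\ref{eq:var}), this shows $\E_rJ_{r+1}\le J_r(D)+|D|(J_r+\sigma^2)/n$ for every set $D$ of scalars.

Add the competitor's scalars to the list of evaluations, average over $D=D^*$, and apply Lemma~\ref{lem:main}. With $k_r=\E_r|D^*|$, we obtain
\begin{equation}
\E_rJ_{r+1}\le\frac35(J_r+\E_r{\cal E})+\frac{k_r}n(J_r+\sigma^2).
\end{equation}
If $|D^*|\le k\le n/5$ always, this recursion gives Eq.~(\ref{eq:sampled}).

If only $\E|D^*|\le k$, let $I_r$ be the indicator that $k_0,\dots,k_{r-1}$ are all at most $n/5$. Because $I_{r+1}$ is determined by $\F_r$,
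\begin{equation}
\E[J_{r+1}I_{r+1}]\le\tfrac45\E[J_rI_r]+\tfrac35\epsilon+\sigma^2k/n .
\end{equation}
The $k_r$ form a nonnegative martingale, so the maximal inequality gives $\Pr(I_r=0)\le5k/n$. Equation~(\ref{eq:sampled2}) follows.

\section{A model that requires many iterations}
\label{ap:lower}

We use a version of Derrida's generalized random energy model \cite{derrida}. Set
\begin{equation}
a=100,\quad M=\lceil\exp(a^{2h})\rceil,\quad t=\sqrt{2\ln M},\quad b_j=hta^{h-j+1},\quad e_j=3tb_j/a .
\end{equation}
Take a tree of depth $h$ with $M$ children per internal node. Attach an independent standard normal $z_v$ to each node other than the root. The set $\Lambda$ consists of the leaves, with uniform prior, and $f(v)=\sum_{i=1}^hb_iz_{v_i}$, where $v_i$ is the ancestor of $v$ at level $i$. At unit cost, an evaluation \emph{opens} any internal node and reveals the variables of its children. For large $h$ we have $J_0\le\sum_jb_j^2\le e^{19h}$.

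For a node $v$ at level $j$, let $X_v=\sum_{i\le j}b_i(t-z_{v_i})$. Let $\N_0$ contain the root, and let $\N_j$ consist of the children $v$ of nodes in $\N_{j-1}$ that have $X_v\le4e_j$. The set $\N_j$ depends only on levels $1$ through $j$. We first establish three properties that hold with high probability.

\emph{(i) Each $\N_j$ has at most $M^{1/4}$ nodes.} Let $U_j=\sum_v\exp(-tX_v/b_j)$, summed over all of level $j$, so $U_0=1$. Since $M\,\E e^{-t(t-z)}=1$ and $b_{j-1}=ab_j$, the mean of $U_j$ given the earlier levels is at most $U_{j-1}^a$. By Jensen's inequality, $U_j^{1/a^j}$ is a supermartingale. It stays below $M^{1/a^{h+1}}$ except with probability at most $\exp(-a^{h-1})$. When it does, $U_j\le M^{1/a}$ for all $j$, and $|\N_j|\le U_je^{4te_j/b_j}\le M^{25/a}=M^{1/4}$.

\emph{(ii) For every leaf $v$ below $\N_{j-1}$, we have $|\sum_{i>j}b_iz_{v_i}|\le e_j$.} If $|\N_{j-1}|\le M$, this set has at most $M^{i+2}$ descendants at level $j+i$. Their variables are independent of $\N_{j-1}$, so all are at most $t\sqrt{i+3}$ in magnitude, except with probability $1/M$. The claim follows from $\sum_{i\ge1}a^{-i}\sqrt{i+3}\le3/a$. The additional failure probability is at most $h^2/M$.

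\emph{(iii) With $T=t\sum_{j=1}^hb_j$, we have $\max f\ge T-e_h$.} Descend from the root, always choosing the child with the largest variable. We use $\Pr(z>x)\ge e^{-x^2/2}/(6x)$ for $x\ge1$. Each chosen variable then exceeds $(1-a^{-h})t$, except with probability at most $\exp[-e^{a^h}/(6t)]$. The resulting leaf has $X_v\le2a^{-h}tb_1\le e_h$.

For large $h$, all three properties hold except with probability at most $2\exp(-a^{h-1})$.

\emph{A sequential strategy succeeds}: Open $\N_0,\dots,\N_{h-1}$ in turn, stopping if a set exceeds $M^{1/4}$ nodes. The cost is at most $B=hM^{1/4}$. Report $\pi_g$, where $g(v)$ is the sum of the observed terms of $f(v)$.

Suppose (i)--(iii) hold. Then $g=f$ on $\N_h$. Any other leaf has a first ancestor outside these sets, say at level $j$, so it has $g\le T-4e_j$ and $|f-g|\le e_j$. At such a leaf, each of $f$, $g$, $2f-g$, and $2g-f$ is at most $\max f-e_h=\max f-6h\ln M$. In particular, the maximum of $f$ lies in $\N_h$. There are $M^h$ leaves, so the four corresponding evidence sums exceed their common value on $\N_h$ by a factor of at most $1+1/M$. Hence ${\cal E}\le2/M$ and $\pi_f(\N_h)\ge1-1/M$.

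In all cases ${\cal E}\le2\max|f-g|\le4b_1\max_v|z_v|$, which has second moment $e^{O(h)}$. Applying the Cauchy--Schwarz inequality on the exceptional event gives $\epsilon(B)\le e^{-h}$ for large $h$.

\emph{Fewer than $h$ batches fail}: Pad the algorithm with empty batches so that it uses $h-1$. Let $H_j$ be the event that it opens a node of $\N_j$ within its first $j$ batches. The event $H_0$ is impossible.

Condition on the algorithm's random numbers and on all variables except those of the children of $\N_{j-1}$. This determines whether $H_{j-1}$ occurs. If it does not, the conditioning also determines every node opened in the first $j$ batches. The remaining variables are exchangeable among siblings. For any fixed node, the probability that it lies in $\N_j$ and that $|\N_j|\le M^{1/4}$ is therefore at most $M^{-3/4}$. At most $B^2$ nodes are opened, so
\begin{equation}
\Pr\big(H_j\setminus H_{j-1},\ |\N_j|\le M^{1/4}\big)\le B^2M^{-3/4}=h^2M^{-1/4}.
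\end{equation}
If $H_{h-1}$ does not occur, the same symmetry applies to the mass that the reported $q$ places on $\N_h$. Summing over levels,
\begin{equation}
\E\,q(\N_h)\le2\exp(-a^{h-1})+h^3M^{-1/4}+M^{-3/4}.
\end{equation}
This tends to zero with $h$, while $\E\,\pi_f(\N_h)$ tends to one. Theorem~\ref{thm:lower} follows.

\section{Mat\'ern kernels at large amplitude}
\label{ap:matern}

To use Eq.~(\ref{eq:sampled2}) we need only exhibit one good competitor. We refine dyadic cubes and discard those of negligible weight, in the spirit of optimistic search for the maximum of Brownian motion \cite{grill}. Constants $C$ depend only on $d$, $\nu$, and the correlation length. The Mat\'ern spectral density is comparable to $(1+|\omega|^2)^{-\nu-d/2}$ \cite{rw}, which has two consequences.

\emph{Local interpolation}: For a dyadic cube $Q$ of side $u\le1$, let $P_Q$ interpolate $\phi$ on a uniform grid in $Q$, with degree $k_0=\lfloor\nu\rfloor+1$ in each coordinate. Then $\xi_Q=u^{-\nu}\sup_Q|\phi-P_Q|$ satisfies
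\begin{equation}
\label{eq:sup}
\Pr(\xi_Q>x)\le Ce^{-x^2/C}.
\end{equation}
To see this, rescale $Q$ to the unit cube and put $\gamma=\min(1,\nu/2)$. The interpolation residual of $e^{i\omega\cdot y}$ has increments at most $C|\omega|^{k_0+1}|y-y'|$ for $|\omega|\le1$, and at most $C(|\omega||y-y'|)^\gamma$ otherwise. Integrate their squares against the rescaled spectral density, which is at most $C|\omega|^{-2\nu-d}$. The rescaled residual of $\phi$ then has increment variance at most $C|y-y'|^{2\gamma}$, and it vanishes at the nodes. Dudley's entropy bound makes its expected supremum at most $C$, and the Borell--TIS inequality gives Eq.~(\ref{eq:sup}) \cite{adler}.

\emph{Local shifts}: For a cube $Q'$ of side $U\le1$, let $3Q'$ be the concentric cube of side $3U$. Rescale a fixed smooth nonnegative bump to obtain a function $b$ that equals $H$ on $Q'$ and vanishes outside $3Q'$. The Cameron--Martin norm of $\phi$ is equivalent to the Sobolev norm of order $\nu+d/2$. Relative to $A\phi$, the bump therefore has norm $\|b\|\le CH/(AU^\nu)$. If $\|b\|\le L^{-1/2}$ for some $L\ge1$, then every event $S$ satisfies
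\begin{equation}
\label{eq:shift}
\Pr(f+b\in S)\le e^2\Pr(f\in S)+e^{-L}.
\end{equation}
Indeed, under the shifted law the log density ratio is $\|b\|z+\|b\|^2/2$, with $z$ standard normal. This is at most 2 unless $z>\sqrt{2L}$.

\emph{The competitor}: Fix $\delta\le1/2$. In this appendix set $L=C_0\ln(2A/\delta)$ and $e_j=A2^{-j\nu}\sqrt L$. Let $j_*$ be the first level with $e_j^2\le\delta$. The number $T$ of dyadic cubes down to side $2^{-j_*}$ is at most $C(A^2L/\delta)^{d/2\nu}$. Call $\phi$ \emph{regular} if all these cubes have $\xi_Q\le\sqrt L$. By Eq.~(\ref{eq:sup}), we can fix $C_0$ so large that
\begin{equation}
\label{eq:regular}
Te^{-L}\le\delta,\qquad T\Pr(\text{not regular})\le1,\qquad
\E\big[A\max_Q\xi_Q;\ \text{not regular}\big]\le\delta .
\end{equation}

Start with the unit cube active. At level $j$, observe $P_Q$ on each active cube and compute $\ell_Q=\ln\sum_{\lambda\in Q}p\,e^{m+AP_Q}$. Let $\ell_{\max}$ be the largest of these values. Discard the cubes with $\ell_Q<\ell_{\max}-3e_j-L$, and subdivide the others if $j<j_*$. Report $\pi_g$, where $g=m+AP_Q$ on each cube of the final partition.

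\emph{Its error}: Let $Z=e^{\Phi(f)}$ and suppose $\phi$ is regular. At each level $Z\ge e^{\ell_{\max}-e_j}$. A discarded cube contributes at most $e^{\ell_Q+2e_j}\le Ze^{-L}$ to the evidence sum of each of $f$, $g$, $2f-g$, and $2g-f$. All discarded cubes together contribute at most $\delta Z$. Elsewhere $|f-g|\le\sqrt\delta$, so $e^{\Phi(g)}\ge Z/C$. Using $\ln x\le x-1$,
\begin{equation}
R(\pi_f\|\pi_g)=\ln\avg{\pi_f}{e^{f-g}}+\ln\avg{\pi_f}{e^{g-f}}\le\avg{\pi_f}{2\cosh(f-g)-2}\le C\delta .
\end{equation}
The same bound holds with $f$ and $g$ exchanged. For irregular $\phi$ we use ${\cal E}\le2A\max_Q\xi_Q$ and Eq.~(\ref{eq:regular}). Hence $\epsilon\le C\delta$.

\emph{Its cost}: For regular $\phi$, the active cubes at level $j$ hold at least half of the evidence. Thus $Z\le2Te^{\ell_{\max}+e_j}\le e^{\ell_{\max}+e_j+L}$. Every retained cube then has $\pi_f(Q)\ge e^{-H}$, where $H=5e_j+2L$.

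Let $U$ be the smallest power of two with $U^\nu\ge CH\sqrt L/A$, where $C\ge1$ is the constant in the bound on $\|b\|$. Note that $U\ge2^{-j}$. Suppose $U\le1$, and let $Q'$ be a dyadic cube of side $U$. If $\pi_f(Q')\ge e^{-H}$, adding the bump gives $\pi_{f+b}(3Q')\ge1/2$. By Eq.~(\ref{eq:shift}),
\begin{equation}
\Pr[\pi_f(Q')\ge e^{-H}]\le e^2\Pr[\pi_f(3Q')\ge1/2]+e^{-L}.
\end{equation}
Each point lies in at most $3^d$ of the cubes $3Q'$, so at most $2\cdot3^d$ of them have mass $1/2$ or more. Summing over $Q'$ shows that, on average, at most $C$ cubes of side $U$ have mass at least $e^{-H}$.

The expected number of retained cubes at level $j$, counted on the regular event, is therefore at most
\begin{equation}
C(2^jU)^d\le C(L+L^2/e_j)^{d/\nu}.
\end{equation}
If $U>1$ this bound holds trivially, since level $j$ has only $2^{jd}$ cubes. Sum over the $j_*\le CL$ levels at which cubes are subdivided. On these levels $e_j$ decreases geometrically and exceeds $\sqrt\delta$. Including the irregular event by Eq.~(\ref{eq:regular}), the expected number of scalars observed is
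\begin{equation}
k\le C\big[L^{1+d/\nu}+L^{2d/\nu}\delta^{-d/2\nu}\big].
\end{equation}
Finally, take $\delta=\frac12n^{-2\nu/(2\nu+d)}$ in Eq.~(\ref{eq:sampled2}) and use $J_0\le2A^2$. This proves Corollary~\ref{cor:matern}.

\end{document}
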